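\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip{\bf #1}}

\begin{document}

\title{The spectral Erd\H{o}s--Rademacher problem\\ far above the threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Lu and Peng (2024) proved that an $n$-vertex graph has at least $\lfloor n/2\rfloor$ triangles if its spectral radius $\lambda$ is at least that of the bipartite Tur\'an graph with one edge added to its larger part. The sharp extensions known so far concern $\lambda=n/2+O(1)$. We determine the minimum number of triangles asymptotically for all $n/2\le\lambda\le 3n/4$. The extremal graph is the join of a clique and a balanced complete bipartite graph; in particular, the tripartite Tur\'an graph is not extremal. For large $n$ we obtain an exact theorem, with a unique extremal graph, just above each of these joins, and we solve the spectral Lov\'asz--Simonovits problem of Li, Lu and Peng for all $q<n/2$. We also show that every graph has at least $\frac1{48}(2\lambda-n)(2\lambda^2+5\lambda n+n^2)$ triangles.
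\end{abstract}

\section{Introduction}

All graphs are finite and simple. For a graph $G$, let $e(G)$ be its number of edges, $t(G)$ its number of triangles, and $\lambda(G)$ the largest eigenvalue of its adjacency matrix. The neighborhood of $v$ is $N(v)$, and $d_A(v)=|N(v)\cap A|$. The join of $G$ and $H$ is $G\vee H$, and $T_{n,r}$ is the balanced complete $r$-partite graph of order $n$. Adding a star with $q\ge0$ edges to a part of size $\lceil n/2\rceil$ in $T_{n,2}$ gives the graph $T_{n,2,q}$.

\subsection{Counting triangles in graphs with given size}

Rademacher (see \cite{Erd}) showed that $\lfloor n^2/4\rfloor+1$ edges on $n$ vertices force $\lfloor n/2\rfloor$ triangles. This is the first case of the following result.

\begin{theorem}[Lov\'asz--Simonovits \cite{LS75,LS83}]
If $1\le q<n/2$ and an $n$-vertex graph $G$ has at least $\lfloor n^2/4\rfloor+q$ edges, then $t(G)\ge q\lfloor n/2\rfloor$.
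\end{theorem}

Far above the threshold, Goodman's bound \cite{Goo} says that $e(G)=\rho n^2/2$ implies
\begin{equation}\label{eq-goodman}
6t(G)\ge \rho(2\rho-1)n^3 .
\end{equation}
The asymptotic minimum was found by Fisher \cite{Fis} for $\frac12\le\rho\le\frac23$ and by Razborov \cite{Raz} for all $\rho$. See \cite{Nik,Rei} for larger cliques and \cite{LS83,LPS} for exact results.

\subsection{Counting triangles in graphs with given spectral radius}

Bollob\'as and Nikiforov \cite{BN} proved that every $n$-vertex graph satisfies
\begin{equation}\label{eq-BN}
t(G)\ge \frac{n^2}{12}\Big(\lambda(G)-\frac n2\Big).
\end{equation}
Ning and Zhai \cite{NZ} showed that $\lambda(G)\ge\lambda(T_{n,2})$ forces $\lfloor n/2\rfloor-1$ triangles when $G\ne T_{n,2}$. Our starting point is the next theorem and the problem posed with it.

\begin{theorem}[Li--Lu--Peng \cite{LLP}, 2024]\label{thm-LLP}
An $n$-vertex graph $G$ with $\lambda(G)\ge\lambda(T_{n,2,1})$ has at least $\lfloor n/2\rfloor$ triangles, and only $T_{n,2,1}$ attains this bound.
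\end{theorem}

\begin{problem}[Li--Lu--Peng \cite{LLP}, 2024]\label{prob-LLP}
Let $1\le q<n/2$. Does every $n$-vertex graph $G$ with $\lambda(G)\ge\lambda(T_{n,2,q})$ satisfy $t(G)\ge q\lfloor n/2\rfloor$, with equality only for $T_{n,2,q}$?
\end{problem}

Li, Feng and Peng \cite{LFP} gave a positive answer for $q\le\sqrt n/11$. Fang, Li, Lin and Ma \cite{FLLM} reached $q\le\delta n$ for a small $\delta>0$ and large $n$, as part of their work on color-critical graphs. Wu and Lu \cite{WL} solved the analogous problem for $K_{r+1}$ with $r\ge3$, all $q<n/r$ and large $n$. For $r\ge 3$ they also gave an asymptotic answer when $\lambda(G)=\lambda(T_{n,r})+O(1)$. Chen and Li \cite{CL} raised the constant in (\ref{eq-BN}) to $\frac14-o(1)$ when $0<\lambda(G)-n/2\le\delta n^{-1/2}$. In terms of the size $m=e(G)$, Chen, Li and Tang \cite{CLT} proved that $t(G)\ge m(\lambda(G)-\sqrt m)$.

For graphs of given order, the sharp results above all involve $O(n^2)$ triangles. We know of no earlier sharp result in the range studied by Fisher and Razborov, where there are $\Theta(n^3)$ triangles. This paper provides one.

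\section{Main results}

\subsection{An exact theorem and a density theorem}

\begin{theorem}\label{thm-exact}
There are $\delta>0$ and $n_0$ with the following property. Let $n\ge n_0$, and suppose that
\[
\text{\rm(a)}\ \ 0\le k\le n/4\ \text{ and }\ 0\le q\le\delta n,\qquad\text{or}\qquad
\text{\rm(b)}\ \ k=0\ \text{ and }\ 0\le q<n/2 .
\]
If $G$ is an $n$-vertex graph with $\lambda(G)\ge\lambda(K_k\vee T_{n-k,2,q})$, then
\[
t(G)\ge\binom k3+\binom k2(n-k)+k\left\lfloor\frac{(n-k)^2}{4}\right\rfloor+q\left\lfloor\frac{n+k}{2}\right\rfloor ,
\]
with equality if and only if $G=K_k\vee T_{n-k,2,q}$.
\end{theorem}

The proof rests on two inequalities that hold for every $n$.

\begin{theorem}\label{thm-cubic}
Every $n$-vertex graph $G$ with spectral radius $\lambda$ satisfies
\[
t(G)\ge\frac1{48}(2\lambda-n)(2\lambda^2+5\lambda n+n^2).
\]
\end{theorem}

Let $I=[\frac12,\frac34]$. For $\rho\in I$, define
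\[
p=p(\rho)=\frac{1-\rho+\sqrt{(1-\rho)(1+7\rho)}}{4},\qquad F(\rho)=1-6p^2+4p^3 .
\]
Thus $2p^2=(1-\rho)(\rho+p)$, and $p$ decreases from $\frac12$ to $\frac38$ on $I$.

\begin{theorem}\label{thm-density}
If $G$ is an $n$-vertex graph with $\lambda(G)=\rho n$ and $\rho\in I$, then
\[
t(G)\ge F(\rho)\,\frac{n^3}{6}.
\]
Moreover, fix $\rho\in I$. Graphs of order $n\to\infty$ have spectral radius $(\rho+o(1))n$ and $(F(\rho)+o(1))n^3/6$ triangles if and only if they differ in $o(n^2)$ edges from $K_k\vee T_{n-k,2}$, where $k=\lfloor(1-2p)n\rfloor$.
\end{theorem}

Section \ref{sec-lem} contains the lemmas and an outline. Theorems \ref{thm-cubic} and \ref{thm-density} are proved in Section \ref{sec-dens}, and Theorem \ref{thm-exact} in Section \ref{sec-exact}. Section \ref{sec-end} discusses what remains open.

\subsection{Remarks on the theorems}

For large $n$, Theorem \ref{thm-LLP} is the case $(k,q)=(0,1)$ of Theorem \ref{thm-exact}. The partial answer to Problem \ref{prob-LLP} in \cite{FLLM} is the case $k=0$ of (a), and (b) settles the whole range of $q$. Unlike Theorem \ref{thm-LLP}, our exact theorem says nothing about small $n$.

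The spectral problem has a different answer from the edge problem. We have $F(\frac23)=0.21766\ldots<\frac29$. So $T_{n,3}$ does not have the fewest triangles for its spectral radius, and (\ref{eq-goodman}) is false with $\rho=\lambda(G)/n$.

For $\lambda\ge n/2$, Theorem \ref{thm-cubic} replaces $\frac1{12}$ by $\frac16$ in (\ref{eq-BN}). This is best possible, since $K_1\vee T_{n-1,2}$ has $\lambda=\frac n2+\frac32+o(1)$ and about $n^2/4$ triangles. Near the threshold, the constant $\frac16-o(1)$ can also be obtained by combining \cite{CLT} with \cite{Fis}. That combination is not sharp further up. For $\lambda=2n/3$ and $m=0.32n^2$, neither result gives more than $6t(G)\ge0.194n^3$.

\section{Lemmas and outline of the proof}\label{sec-lem}

A \emph{weighting} of $G$ is a probability vector $w$ on $V(G)$. Vertices of weight zero are deleted. Write $\E\varphi=\sum_vw_v\varphi_v$ and $\langle\varphi,\varphi'\rangle=\E(\varphi\varphi')$. The operator $(\mathcal A\varphi)_u=\sum_{v\in N(u)}w_v\varphi_v$ is self-adjoint. Its largest eigenvalue $\rho=\rho(w)$ is continuous in $w$, and its spectrum lies in $[-\rho,\rho]$. Put
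\[
\tau=6\sum w_uw_vw_z\qquad\text{and}\qquad P=2\sum w_uw_vw_z ,
\]
where the first sum is over triangles and the second is over $3$-sets spanning exactly one edge. Uniform weights give $\rho=\lambda(G)/n$ and $\tau=6t(G)/n^3$.

The notation $u\not\sim v$ means that $u,v$ are non-adjacent \emph{or equal}, and $\sum_{u\not\sim v}$ runs over ordered pairs. Let $d_u=1-w(N(u))$ and $\Delta_{uv}=w(N(u)\triangle N(v))$. Then $P=\frac12\sum_{u\not\sim v}w_uw_v\Delta_{uv}$.

When $\rho>0$, choose $y\ge0$ with $\mathcal Ay=\rho y$ and $\E y=\rho$. Put $g=1-y$ and $Q=\E y^2$. The eigenvalue equation gives
\begin{equation}\label{eq-basic}
0\le y\le1,\qquad \sum_{v:\,v\not\sim u}w_vy_v=\rho g_u,\qquad \E g=1-\rho,\qquad \E(dy)=\rho(1-\rho),\qquad Q\ge\rho^2 .
\end{equation}
Finally, set
\[
s=\frac{3-2\rho}{4},\qquad L(\rho)=1-\frac{(1-\rho)(3+2\rho)^2}{8}=\frac{(2\rho-1)(2\rho^2+5\rho+1)}8 ,
\]
\[
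S_{uv}=\frac2\rho\Big(y_u(d_v-s)^2+y_v(d_u-s)^2\Big)+\Delta_{uv}-2(y_u-y_v)(d_v-d_u).
\]

\begin{lemma}\label{lem-id}
If $\rho>0$, then $\tau-L(\rho)=\frac12\sum_{u\not\sim v}w_uw_vS_{uv}$.
\end{lemma}

\begin{proof}
Inclusion--exclusion, as in \cite{Goo}, gives $\tau=1-3\E d+2\E d^2+P$. By (\ref{eq-basic}), the right-hand side of the lemma equals
\[
2\E\big(g(d-s)^2\big)+P-2\rho\E(gd)+2\E(yd^2)=2\E d^2-3\E(gd)+2s^2(1-\rho)+P .
\]
Since $\E(gd)=\E d-\rho(1-\rho)$, this is $\tau-1+(1-\rho)(3\rho+2s^2)=\tau-L(\rho)$.
\end{proof}

\begin{lemma}\label{lem-pair}
Let $y_u=a\ge b=y_v>0$, and put $h=a-b$ and $x=h/(a+b)$. Then
\[
\Delta_{uv}\ge w(N(u)\setminus N(v))\ge\rho h\qquad\text{and}\qquad S_{uv}\ge(1-2x)\Delta_{uv}.
\]
\end{lemma}

\begin{proof}
For the first assertion, subtract the eigenvalue equations at $u$ and $v$ and use $0\le y\le1$. Now let $\Delta=\Delta_{uv}$, $\xi=d_v-d_u\le\Delta$ and $\mu=ab/(a+b)\le\frac12$. We have
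\[
a(d_v-s)^2+b(d_u-s)^2\ge\mu\xi^2\ge\mu(2\rho h\xi-\rho^2h^2).
\]
Therefore
\[
S_{uv}\ge\Delta-2h(1-2\mu)\xi-2\mu\rho h^2\ge\big(1-2h(1-\mu)\big)\Delta .
\]
Finally, $h(1-\mu)=x(a+b-ab)\le x$.
\end{proof}

So $S_{uv}$ can be negative only if some coordinate of $y$ is less than $\frac13$. We control small coordinates by varying the weights of a worst counterexample. This method comes from the work on clique densities \cite{Raz,Nik,Rei}.

\begin{lemma}\label{lem-var}
Let $\eta\ge0$ and let $f$ be continuously differentiable. Suppose that $w$ maximizes $f(\rho)+\eta P-\tau$ over the weightings of $G$, that the maximum is positive, and that $\rho>0$ and $f'(\rho)>0$. Then every vertex $v$ of positive weight satisfies
\[
y_v^2\ge\rho^2-\frac{3\rho\,(f(\rho)+2\eta)}{f'(\rho)} .
\]
\end{lemma}

\begin{proof}
Consider the weighting $(1-\eps)w+\eps\mathbf 1_v$ for small $|\eps|$. The Rayleigh quotient $R(\eps)$ of the fixed vector $y$ is a lower bound for its largest eigenvalue. Here $R(0)=\rho$ and $R'(0)=\rho(y_v^2/Q-1)$. Hence $f(R)+\eta P-\tau$ has a local maximum at $\eps=0$. At this point $\tau'\ge-3\tau$, $P'\le3$ and $\tau<f(\rho)+\eta$. Thus
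\[
\rho f'(\rho)(y_v^2/Q-1)=\tau'-\eta P'\ge-3(f(\rho)+2\eta).
\]
The lemma follows from $Q\ge\rho^2$.
\end{proof}

Write $Y_f(\rho)=\rho^2-3\rho f(\rho)/f'(\rho)$. Then
\begin{equation}\label{eq-YL}
Y_L(\rho)=\frac{\rho}{6\rho-1}\cdot\frac{3+6\rho-8\rho^2}{2\rho+3}.
\end{equation}
Both factors are positive and decreasing on $[\frac12,1]$. Also $Y_L(\frac34)=\frac17$ and $Y_L(\frac45)>\frac19$.

The next lemma collects the numerical facts about $F$. For $\rho\in I$, put
\[
\theta=p-s,\qquad D=F(\rho)-L(\rho),\qquad \kappa=2\theta^2+\frac{4\theta p(\rho+p)}{2\rho+p},
\]
\[
\zeta(d)=\frac{d^2}{\rho+d},\qquad \psi(d)=\zeta(d)\big(\kappa-2(d-s)^2\big).
\]
Note that $\zeta$ is increasing on $d\ge0$ and that $2\zeta(p)=1-\rho$.

\begin{lemma}\label{lem-F}
The following hold for $\rho\in I$.

{\rm(a)} $0\le\theta\le\frac1{84}$, and $\theta=0$ exactly at the ends of $I$. Moreover, $1\le\rho+p\le\frac98$ and $D=2(1-\rho)\theta^2\le p^2/1764$.

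{\rm(b)} $F'>0.99$, $\rho F''>\frac32F'$ and $Y_F>\frac9{64}$.

{\rm(c)} $\kappa\le0.0162$ and $\kappa\le\rho^2/27$. If $\theta>0$, then $\psi(p)>0$ and $p$ is the unique maximizer of $\psi$ on $[0,\infty)$.
\end{lemma}

\begin{proof}
(a) Let $\omega=p/\rho\in[\frac12,1]$. The equation for $p$ gives
\[
\rho=\frac{1+\omega}{1+\omega+2\omega^2},\qquad 4\theta=\frac{(1-\omega)(2\omega-1)}{1+\omega+2\omega^2}.
\]
The bounds $\theta\le\frac1{84}$ and $\rho+p\le\frac98$ become $44\omega^2-62\omega+22\ge0$ and $(2\omega-1)(5\omega-1)\ge0$, both of which hold. Also $\rho+p\ge\rho+s\ge1$. From $1-F=(1-\rho)(\rho+p)(3-2p)$ we get $D=2(1-\rho)\theta^2=4p^2\theta^2/(\rho+p)$.

(b) Let $\Omega=\sqrt{1+6\rho-7\rho^2}\ge\frac54$, so that $4\theta=\Omega+\rho-2$. Then $\theta''=-4/\Omega^3\ge-2.05$, and $\theta'$ decreases from $\frac16$ to $-\frac15$. Differentiating $D=2(1-\rho)\theta^2$ gives
\[
D\le0.000142,\qquad |D'|\le2\theta^2+\tfrac25\theta\le0.0051,\qquad D''\ge-(1.6+4.1)\theta\ge-0.07 .
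\]
Since $L'=\frac32\rho^2+2\rho-\frac38\ge1$, we get $F'>0.99L'$ and
\[
\rho F''-\tfrac32F'\ge0.75\rho^2-1.07\rho+0.55>0 .
\]
As $L''\ge\frac72$ and $L(\frac12)=0$, we have $L'^2\ge7L$. Hence
\[
Y_L-Y_F=3\rho\,\frac{DL'-D'L}{L'F'}\le\frac94\cdot\frac{0.000142+0.0051/7}{0.99}<0.002 .
\]
So $Y_F>\frac17-0.002>\frac9{64}$.

(c) First, $\kappa\le2\theta^2+\frac43\theta\le0.0162$. Next,
\[
\frac{\kappa}{\rho^2}=\frac{2\theta^2}{\rho^2}+\frac{\omega(1-\omega)(2\omega-1)}{2+\omega}.
\]
The last numerator is at most $0.084$ for $\omega\le0.7$ and at most $1/(6\sqrt3)$ for $\omega\ge0.7$. In both cases the last fraction is below $\frac1{28}$, and $\frac8{84^2}+\frac1{28}<\frac1{27}$. If $\theta>0$, then $\log\psi$ is strictly concave on the interval where $\psi>0$. This interval contains $p$, and $\psi'(p)=0$ by the definition of $\kappa$.
\end{proof}

We also use the following case of the induced removal lemma.

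\begin{lemma}[Alon--Fischer--Krivelevich--Szegedy \cite{AFKS}, 2000]\label{lem-rem}
If an $n$-vertex graph has $o(n^3)$ triples spanning exactly one edge, then changing $o(n^2)$ pairs destroys all such triples, that is, makes the graph complete multipartite.
\end{lemma}

The proofs proceed in four steps.

\begin{itemize}
\item[$\spadesuit$] In a worst counterexample to $\tau\ge L(\rho)$, Lemma \ref{lem-var} forces every $S_{uv}$ to be non-negative. This gives Theorem \ref{thm-cubic}.
\item[$\heartsuit$] In a worst counterexample to $\tau\ge F(\rho)$, a second variation bounds $S_{uv}$ away from zero for $u\ne v$. The sum in Lemma \ref{lem-id} is then governed by the two heaviest vertices. This gives Theorem \ref{thm-density}.
\item[$\clubsuit$] A counterexample to Theorem \ref{thm-exact} is therefore close to $K_k\vee T_{n-k,2}$. Local changes show that it differs from such a join in a tightly bounded way.
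\item[$\diamondsuit$] A finer comparison identifies the graph, separately for $q=o(n)$ and for $q=\Theta(n)$.
\end{itemize}

\section{Proofs of Theorems \ref{thm-cubic} and \ref{thm-density}}\label{sec-dens}

\begin{proof}[{\bf Proof of Theorem \ref{thm-cubic}}]
We prove that $\tau\ge L(\rho)$ for every weighting of $G$. Suppose not, and let $w$ maximize $L(\rho)-\tau$. Then $L(\rho)>0$, so $\rho>\frac12$. Lemma \ref{lem-var} with $\eta=0$ gives $y_v^2\ge Y_L(\rho)>0$ for all $v$. By Lemma \ref{lem-id}, we reach a contradiction once we show that every $S_{uv}$ is non-negative.

Use the notation of Lemma \ref{lem-pair}. That lemma settles the case $a\le3b$, so let $a>3b$. Then $h>2b$ and $b<\frac13$, and (\ref{eq-YL}) gives $\rho>\frac45$. Put $r=s/\rho\in[\frac14,\frac12]$. The inequality $Y_L(\rho)\ge(0.8r)^2$ is equivalent to
\[
(1-\rho)(200\rho^4+98\rho^3-57\rho^2-153\rho+27)\ge0 .
\]
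The quartic equals $0.216$ at $\frac45$ and increases from there. Hence $b\ge0.8r$.

Completing the square in the first expression below, and using $h>2br$ in the second, we get
\[
\frac{2a}\rho(d_v-s)^2-2hd_v\ge-2hs-\frac{\rho h^2}{2a},\qquad
\frac{2b}\rho(d_u-s)^2+2hd_u\ge2\rho br^2 .
\]
Since $\Delta_{uv}\ge\rho h$ and $h/a\le1-b$, it follows that
\[
\frac{S_{uv}}\rho\ge h\Big(\frac{1+b}2-2r\Big)+2br^2 .
\]
If the bracket is non-negative, we are done. Otherwise, $h\le1-b$ shows that the right-hand side is at least $\frac12(1-b^2)-2r(1-b)+2br^2$. This increases with $b$ on $[0,\frac13]$. At $b=0.8r$ it equals
\[
1.6r(r-0.4)^2+(2.56r^2-2.256r+0.5),
\]
which is positive because the quadratic has negative discriminant.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm-density}}]
Let $f=F$ on $I$, and let $f(\rho)=L(\rho)-\operatorname{dist}(\rho,I)^2$ elsewhere. By Lemma \ref{lem-F}(a), $f$ is continuously differentiable. We show that, for a sufficiently small absolute constant $\eta>0$, every weighted graph satisfies
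\begin{equation}\label{eq-strong}
\tau\ge f(\rho)+\eta P .
\end{equation}
Suppose that this fails for some weighting of $G$. Among the maximizers of $f(\rho)+\eta P-\tau$, choose $w$ with smallest support. Merging two vertices with the same neighborhood preserves $\rho$, $\tau$ and $P$. Hence $\Delta_{uv}>0$ whenever $u\ne v$.

\step{Claim 1.} We have $y_v>\frac38$ for all $v$, and $\frac12<\rho<\frac34$.

\begin{proof}
Since $\tau\ge L(\rho)$ and $P\le1$, we have $\operatorname{dist}(\rho,I)^2\le\eta$. For small $\eta$, Lemma \ref{lem-var}, Lemma \ref{lem-F}(b) and continuity give $y_v>\frac38$. Thus $x\le\frac5{11}$ in Lemma \ref{lem-pair}, and Lemma \ref{lem-id} yields $\tau\ge L(\rho)+P/11$. Therefore $f(\rho)>L(\rho)$, so $\rho$ lies in the interior of $I$.
\end{proof}

\step{Claim 2.} If $u\ne v$ are non-adjacent, then $S_{uv}-\eta\Delta_{uv}\ge0.041\rho(y_u+y_v)$.

\begin{proof}
Keep the notation of Lemma \ref{lem-pair}. We use Zykov's symmetrization \cite{Zyk}, to second order. Consider the weighting $w+\eps(\mathbf 1_u-\mathbf 1_v)$. As no triangle contains both $u$ and $v$, the function $\tau$ is affine in $\eps$. The coefficient of $\eps^2$ in $P$ is $-2\Delta_{uv}$. Put
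\[
\ell=\frac{a^2-b^2}{Q},\qquad \phi=a\mathbf 1_{N(u)}-b\mathbf 1_{N(v)},\qquad \chi=\frac{\phi-\rho\ell y}{2\rho}.
\]
Then $\langle\phi,y\rangle=\rho Q\ell$ and $\langle\chi,y\rangle=0$. A direct expansion shows that the Rayleigh quotient of $y+\eps\chi$ for the new weighting is
\[
R(\eps)=\rho+\frac{\eps\rho Q\ell+\eps^2K+O(\eps^3)}{Q+\eps Q\ell+O(\eps^2)},\qquad
K=2\langle\phi,\chi\rangle-\langle\chi,(\rho-\mathcal A)\chi\rangle .
\]
The spectrum of $\rho-\mathcal A$ lies in $[0,2\rho]$. So $K\ge2\rho\|\chi\|^2=(\|\phi\|^2-\rho^2Q\ell^2)/(2\rho)$.

The function $F(R)+\eta P-\tau$ has a local maximum at $\eps=0$. Its coefficient of $\eps^2$ is therefore non-positive, and so
\[
F'\Big(\frac{\|\phi\|^2}{2\rho Q}-\frac32\rho\ell^2\Big)+\frac12F''\rho^2\ell^2\le2\eta\Delta_{uv}.
\]
By Lemma \ref{lem-F}(b) and $\rho^2\le Q\le1$, this implies $\|\phi\|^2\le\frac32(a^2-b^2)^2+4\eta\Delta_{uv}$.

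On the other hand, $\|\phi\|^2\ge b^2\Delta_{uv}\ge\Delta_{uv}/8>0$. Also $\|\phi\|^2\ge a^2\rho h$ by Lemma \ref{lem-pair}. Hence $h>0$ and
\[
(1-32\eta)\rho a^2\le\tfrac32h(a+b)^2 .
\]
Now use $a^3\le a^2$, $\rho\ge\frac12$ and $a/(a+b)=(1+x)/2$. We obtain $(1-32\eta)(1+x)^3\le24x$, so $x\ge\frac1{22}$ for small $\eta$. On $[\frac1{22},\frac5{11}]$ we have $x(1-2x)\ge\frac5{121}>0.0413$. The claim follows, since Lemma \ref{lem-pair} gives $S_{uv}-\eta\Delta_{uv}\ge\rho(a+b)x(1-2x-\eta)$.
\end{proof}

Number the vertices so that $w_1\ge w_2\ge\cdots$, and put
\[
e_i=d_i-w_i,\qquad z_i=w_i^2y_i/\rho,\qquad z_i'=w_ie_iy_i/\rho .
\]
By (\ref{eq-basic}), $\rho(1-y_i)\ge w_iy_i$, that is, $y_i\le\rho/(\rho+w_i)$. Using (\ref{eq-basic}) again, we get
\begin{equation}\label{eq-z}
z_i\le\zeta(w_i)\le\zeta(d_i),\qquad \sum_i\zeta(w_i)\le\E g=2\zeta(p),\qquad \sum_i(z_i+z_i')=2\zeta(p).
\end{equation}
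Since (\ref{eq-strong}) fails, Lemma \ref{lem-id} and Claim 2 give
\begin{equation}\label{eq-master}
D>\sum_i2z_i(d_i-s)^2+0.041\rho\sum_{i<j,\ i\not\sim j}w_iw_j(y_i+y_j).
\end{equation}
The last term equals $0.041\rho^2\sum_iz_i'$. By Lemma \ref{lem-F}(c), it is at least $1.1\kappa\sum_iz_i'$.

\step{Claim 3.} For $i\ge3$, either $2(d_i-s)^2\ge\kappa$ or $w_i\le e_i/10$.

\begin{proof}
Suppose that both fail. Then $d_i>s-0.09\ge p-0.102\ge0.728p$, as $p\ge\frac38$. The pairs containing $i$ in (\ref{eq-master}) give
\[
0.041\cdot\tfrac12\cdot\tfrac34\,w_ie_i<D\le p^2/1764,
\]
so $w_ie_i<0.037p^2<\frac{10}{121}d_i^2$. Since $w_i>d_i/11$, this forces $w_i>\frac{10}{11}d_i>0.66p$.

By (\ref{eq-z}), $3\zeta(w_i)\le2\zeta(p)$, and hence $w_i\le\sqrt{2/3}\,p<0.817p$. It follows that $d_i\le w_i+0.037p^2/w_i<0.863p$, and so $s-d_i>0.137p-\theta>0.039$. Claim 1 gives $z_i\ge w_i^2/2$. Thus
\[
2z_i(d_i-s)^2>(0.66\cdot0.039)^2p^2>p^2/1764\ge D,
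\]
contrary to (\ref{eq-master}).
\end{proof}

By Claim 3, $2z_i(d_i-s)^2+0.1\kappa z_i'\ge\kappa z_i$ for $i\ge3$. For $i=1,2$, the bound $z_i\le\zeta(d_i)$ and Lemma \ref{lem-F}(c) give $2z_i(d_i-s)^2\ge\kappa z_i-\psi(p)$. Substituting these in (\ref{eq-master}), we obtain
\[
D>2\kappa\zeta(p)-2\psi(p)=4\zeta(p)\theta^2=D .
\]
This contradiction proves (\ref{eq-strong}), and with it the first assertion of the theorem.

For the second assertion, regard a complete multipartite graph as a complete graph weighted by its part proportions $w_1\ge w_2\ge\cdots$. Then $d_i=w_i$ and $y_i=\rho/(\rho+w_i)$. So (\ref{eq-basic}) and Lemma \ref{lem-id} read
\begin{equation}\label{eq-multi}
\sum_i\zeta(w_i)=1-\rho,\qquad \tau-L(\rho)=\sum_i2\zeta(w_i)(w_i-s)^2 .
\end{equation}
Changing $o(n^2)$ edges changes $\lambda$ by $o(n)$ and $t$ by $o(n^3)$. Hence (\ref{eq-multi}) proves the ``if'' part.

Conversely, take a sequence with the stated spectral radius and number of triangles. By (\ref{eq-strong}), $P\to0$. By Lemma \ref{lem-rem}, we may assume that the graphs are complete multipartite. Consider any subsequence on which each $w_i$ converges, say to $\bar w_i$. As $w_i\le1/i$, we may pass to the limit in (\ref{eq-multi}):
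\[
\sum_i\zeta(\bar w_i)=2\zeta(p),\qquad \sum_i2\zeta(\bar w_i)(\bar w_i-s)^2=D .
\]
If $\theta=0$, then every non-zero $\bar w_i$ equals $p$. If $\theta>0$, then $\sum_i\psi(\bar w_i)=2\psi(p)$. The computation in Claim 3, with $e_i=0$ and $z_i=\zeta(\bar w_i)\ge\bar w_i^2/2$, shows that $\psi(\bar w_i)\le0$ for $i\ge3$. So $\bar w_1=\bar w_2=p$ by Lemma \ref{lem-F}(c). In both cases the first equation now gives $\bar w_1=\bar w_2=p$ and $\bar w_3=0$. This is the required structure.
\end{proof}

\section{Proof of Theorem \ref{thm-exact}}\label{sec-exact}

Write $H_i=K_k\vee T_{n-k,2,i}$. The bound in the theorem is $t(H_q)$. If the theorem is false, then there is a sequence of graphs $G\ne H_q$, with $n\to\infty$, such that
\[
\lambda(G)\ge\lambda(H_q),\qquad t(G)\le t(H_q),\qquad k/n\to c\in[0,\tfrac14].
\]
Moreover, either $q=o(n)$, or $k=0$ and $2q/n\to\gamma\in(0,1]$. All asymptotic notation refers to this sequence.

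Choose $\rho\in I$ with $c=1-2p$. In this section $y$, $Q$ and $\nu$ are the constants
\[
y=\frac\rho{\rho+p}\in\Big[\frac12,\frac23\Big],\qquad Q=2py^2+c,\qquad \nu=\frac{2(1-p)}{y(1+y)} .
\]
They satisfy $py=\rho(1-y)$, $2py+c=\rho$ and
\begin{equation}\label{eq-nu}
\nu y^2<1-p<\nu y,\qquad 1-p\le\rho,\qquad \nu\ge\tfrac98,\qquad c=\rho(2y-1)<y^3 .
\end{equation}
Indeed, Lemma \ref{lem-F}(a) gives $p\le\frac98(1-y)$, so $2(1-p)\ge\frac14(9y-1)\ge\frac98y(1+y)$. Also $\frac34(2y-1)<y^3$ on $[\frac12,\frac23]$.

The function equal to $F$ on $I$ and to $L$ on $[\frac34,1]$ is strictly increasing. Hence Theorems \ref{thm-cubic} and \ref{thm-density} give $\lambda(G)=(\rho+o(1))n$. They also give a partition $V(G)=A\cup B\cup C$ with $|A|,|B|=(p+o(1))n$ and only $o(n^2)$ \emph{wrong} pairs. Here a pair is wrong if it is an edge inside $A$ or inside $B$, or a non-edge anywhere else.

Every graph below differs from $G$ in $o(n^2)$ pairs, and every partition differs from this one in $o(n)$ vertices. The estimates are uniform over these graphs. The \emph{profile} of a vertex $v$ is $\xi=(d_A(v),d_B(v),d_C(v))/n$; such vectors are used in \cite{PY} for the edge problem. Define
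\[
X(\xi)=\frac{y\xi_1+y\xi_2+\xi_3}{\rho},\qquad
\Phi(\xi)=\nu\rho X(\xi)^2-2\xi_1\xi_2-2\xi_3(\xi_1+\xi_2)-\xi_3^2 .
\]
For $\mu>0$, let $\cL_\mu=\frac12\mu Qn^2\lambda-t$. Our assumptions give $\cL_\mu(G)\ge\cL_\mu(H_q)$ for every $\mu>0$.

Scale the Perron vector $(x_v)$ so that $\sum_vx_v=\lambda$. The adjacency matrix is within $o(n)$, in operator norm, of that of the graph with no wrong pairs. The latter is complete multipartite, so it has only one positive eigenvalue. Thus $(x_v)$ is within Euclidean distance $o(\sqrt n)$ of the vector equal to $y$ on $A\cup B$ and to $1$ on $C$. With the eigenvalue equation, this gives
\begin{equation}\label{eq-perron}
\sum_vx_v^2=(Q+o(1))n,\qquad x_v=X(\xi)+o(1)\quad\text{for every vertex $v$ of profile $\xi$}.
\end{equation}

Suppose that the only wrong pairs are $o(n)$ edges inside $A$ and $B$. Let $W_i(A)$ count the walks with $i$ edges inside $A$. Put $\tilde a=\sum_{i\ge0}W_i(A)\lambda^{-i}=|A|+o(1)$, and define $\tilde b$ likewise. Solving the eigenvalue equations on each part gives
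\begin{equation}\label{eq-join}
\Psi(\lambda):=\frac{\tilde a}{\lambda+\tilde a}+\frac{\tilde b}{\lambda+\tilde b}+\frac{|C|}{\lambda+1}=1 .
\end{equation}
This is a case of Zhang's walk equation; see \cite[Section 3]{FLLM}. For arguments $(\rho+o(1))n$, we have $\Psi'=-(Q+o(1))/(\rho^2n)$.

\step{Claim 4.} (i) Adding an edge $uv$ increases $\lambda$ by $(2x_ux_v+o(1))/(Qn)$.

(ii) Suppose that the neighborhood of one vertex is changed, and its profile goes from $\xi$ to $\xi'$. Then $\lambda$ increases by $\rho(X(\xi')^2-X(\xi)^2)/Q+o(1)$, and $\cL_\nu$ increases by $\frac12n^2(\Phi(\xi')-\Phi(\xi)+o(1))$.

(iii) In the setting of (\ref{eq-join}), balance $A$ and $B$ by moving vertices that lie in no wrong pair. If $|A||B|$ increases by $j$, then $\lambda$ increases by $(2y^3+o(1))j/(Qn)$ and $t$ increases by $(c+o(1))jn$.

\begin{proof}
For (i), use the old Perron vector in the Rayleigh quotient of the new graph. For (ii), first replace $x_v$ by $x_v'=\lambda^{-1}\sum x_u$, summed over the new neighbors of $v$. The quadratic form of the new adjacency matrix minus $\lambda$ then takes the value $\lambda(x_v'^2-x_v^2)$. With (\ref{eq-perron}), this gives the lower bounds on the change of $\lambda$. Reversing the operations gives the upper bounds. To finish (ii), note that a vertex of profile $\xi$ lies in $\frac12n^2(\nu\rho X(\xi)^2-\Phi(\xi)+o(1))$ triangles.

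In (iii), at most $j$ vertices are moved, which gives the change of $t$. For a fixed argument $\lambda$, the sum $\tilde a+\tilde b$ is preserved and $\tilde a\tilde b$ increases by $(1+o(1))j$. The first two terms of $\Psi$ add up to $2-\frac{\lambda(2\lambda+\tilde a+\tilde b)}{(\lambda+\tilde a)(\lambda+\tilde b)}$. So $\Psi$ increases by $(2y^3+o(1))j/(\rho n)^2$, and we divide by $|\Psi'|$.
\end{proof}

\step{Claim 5.} The maximizers of $\Phi$ on $[0,p]^2\times[0,c]$ are exactly $(0,p,c)$, $(p,0,c)$ and $(p,p,c)$. We call them the \emph{types} of $A$, $B$ and $C$, respectively.

\begin{proof}
These three points give the same value $\Phi^*$, because $\nu\rho(1-y^2)=2p(1-p)$. Since $\nu>\rho$, the function $\Phi$ is strictly convex in each coordinate. So only corners can be maximizers. By (\ref{eq-nu}),
\[
\Phi^*-\Phi(0,0,c)=2p^2(1-\nu y^2/\rho)>0 .
\]
This finishes the case $c=0$. If $c>0$, then $c/\rho\le\frac13$ gives
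\[
\Phi^*-\Phi(p,p,0)=c\Big(\nu\big(2-\tfrac c\rho\big)-2+c\Big)\ge c\Big(\tfrac14-\tfrac c\rho\big(\tfrac98-\rho\big)\Big)\ge\frac c{24}.
\]
Finally, $\Phi(0,0,0)<\Phi(p,0,0)=\Phi(0,p,0)=\Phi^*-c(\nu-1)<\Phi^*$.
\end{proof}

Fix a small $\sigma>0$. Let $Z$ be the set of vertices whose profile has $\ell^1$-distance at least $\sigma$ from all three types. Set $Z$ aside, and put every other vertex into the class whose type is nearest to its profile. Only $o(n)$ vertices are affected. Now modify $G$ in three stages.

\begin{enumerate}
\item Join each vertex of $Z$ in turn to all other vertices, and put it into $C$.
\item Correct the remaining wrong pairs one at a time. Let $m_0$ be their number.
\item Balance $A$ and $B$. Let $j$ be the increase of $|A||B|$.
\end{enumerate}
The result is a graph $G^*=K_{k'}\vee T_{n-k',2}$ with $k'=k+o(n)$. Put $M=n|Z|+m_0+j$.

\step{Claim 6.} $M=O(q)$ and $|k'-k|=O(q/n)$, with constants that may depend on $\sigma$.

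\begin{proof}
By Claims 4(ii) and 5, each step of stage 1 increases $\cL_\nu$ by $\Omega(n^2)$. During stage 2, every vertex lies in at most $(\sigma+o(1))n$ wrong pairs. By Claim 4(i), a correction increases $\cL_\nu/n$ by
\[
1-p-\nu y^2,\qquad \nu y^2-c,\qquad \nu y-(1-p)\qquad\text{or}\qquad \nu-1,
\]
up to $O(\sigma)$. These values correspond to a pair inside $A$ or $B$, between $A$ and $B$, between $A\cup B$ and $C$, and inside $C$. All four are positive by (\ref{eq-nu}). Stage 3 increases $\cL_\nu$ by $(\nu y^3-c+o(1))jn$. Hence, for small $\sigma$,
\begin{equation}\label{eq-gain}
\cL_\nu(G^*)\ge\cL_\nu(G)+\Omega(nM)\ge\cL_\nu(H_0)-qn+\Omega(nM).
\end{equation}
Claim 4 also gives $t(G^*)\le t(H_0)+O(n(M+q))$ and $\lambda(G^*)\ge\lambda(H_0)-O(M/n)$.

One passes from $K_i\vee T_{n-i,2}$ to $K_{i+1}\vee T_{n-i-1,2}$ by changing the neighborhood of one vertex. For $i=k+o(n)$, this increases $t$ by $\Theta(n^2)$ and $\lambda$ by $\Theta(1)$. By Claim 5, it changes $\cL_\nu$ by $o(n^2)$. Therefore $|k'-k|=O((M+q)/n)$ and $\cL_\nu(G^*)=\cL_\nu(H_0)+o(n(M+q))$. Comparing this with (\ref{eq-gain}) proves the claim.
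\end{proof}

The next comparison follows the walk counts of \cite{FLLM,WL}.

\step{Claim 7.} Let $G_1$ be obtained from $H_0$ by adding $q'=o(n)$ edges. Then $t(G_1)\ge t(H_{q'})$ and $\lambda(G_1)\le\lambda(H_{q'})+o(1/n)$. If $t(G_1)=t(H_{q'})$ and $G_1\ne H_{q'}$, then $\lambda(G_1)<\lambda(H_{q'})$.

\begin{proof}
Let the two independent parts of $H_0$ have sizes $a\ge b$, and let $q_B$ added edges lie in the second. Then $t(G_1)-t(H_{q'})$ is $(a-b)q_B$ plus the number of triangles formed by added edges.

Let $r$ be the number of pairs of disjoint added edges. Summed over the two parts, $W_1=2q'$ and $W_2=q'^2+q'-2r$. Also $W_i\le4q'^{\,i-1}$ for $i\ge3$. Expand (\ref{eq-join}) about $(\tilde a,\tilde b)=(a,b)$. At $\lambda=\lambda(H_{q'})$ we get
\[
\Psi_{G_1}(\lambda)-\Psi_{H_{q'}}(\lambda)=-\frac{2r}{\lambda(\lambda+a)^2}+O\Big(\frac{(a-b)q_B}{n^3}+\frac{q'^2}{n^4}\Big).
\]
This is at most $o(n^{-2})$, which gives the bound on $\lambda(G_1)$.

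Now let $t(G_1)=t(H_{q'})$ and $G_1\ne H_{q'}$. Then $(a-b)q_B=0$, and the added edges form a triangle-free graph that is not a star. So two of them are disjoint, and at most two others meet both. Hence $r\ge\max\{1,q'-3\}\ge q'/4$, and the displayed difference is negative.
\end{proof}

\step{Case 1.} $q=o(n)$.

By Claim 6, $Z=\varnothing$, $|C|=k$ and $m_0+j=o(n)$. Let $q'$ wrong pairs be edges and $m$ be non-edges, and put $E=m+j$. Add the $m$ missing edges and balance $A$ and $B$ as in Claim 4(iii). This gives a graph $G_1$ as in Claim 7. Take $\mu=(1-p)/y^2>\nu$. By Claim 4 and (\ref{eq-nu}),
\[
\lambda(G_1)\ge\lambda(H_q),\qquad t(G_1)\le t(H_q)+O(En),\qquad \cL_\mu(G_1)\ge\cL_\mu(H_q)+\Omega(En).
\]
For $i=o(n)$, passing from $H_i$ to $H_{i+1}$ increases $\lambda$ by $\Theta(1/n)$ and $t$ by $\Theta(n)$. By the choice of $\mu$, it changes $\cL_\mu$ by $o(n)$. So Claim 7 gives $q\le q'\le q+O(E)$, and then
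\[
\cL_\mu(G_1)\le\cL_\mu(H_{q'})+o(n)\le\cL_\mu(H_q)+o((E+1)n).
\]
Thus $E=o(E+1)$, and so $E=0$. It follows that $G=G_1$ and $q'=q$. The last assertion of Claim 7 now gives $G=H_q$, a contradiction.

\step{Case 2.} $k=0$ and $2q/n\to\gamma\in(0,1]$.

Here $\rho=p=y=\frac12$ and $Q=\frac14$. By Claim 4(ii), $\lambda(H_q)=\frac n2+\gamma+\frac12\gamma^2+o(1)$. We first locate the center of the star. Wu and Lu \cite{WL} use the same convexity argument for larger cliques.

\step{Claim 8.} There are a vertex $u$ and a partition $V(G)\setminus\{u\}=A\cup B$ such that $G-u$ has $o(n)$ wrong pairs, $(|A|-|B|)^2=o(n)$, $d_A(u)=(\gamma+o(1))\frac n2$ and $d_B(u)=(1+o(1))\frac n2$.

\begin{proof}
Use the partition fixed before stage 1, and let $U=C\cup Z$. Let $G$ have $e$ edges inside $A$ or $B$, and $m$ non-edges between them. By Claim 6, $|U|=O(1)$, and $e$, $m$ and $(|A|-|B|)^2$ are $O(n)$. For $v\in U$, put
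\[
\alpha_v=\frac{d_A(v)}{|A|},\qquad \beta_v=\frac{d_B(v)}{|B|},\qquad \pi_v=\alpha_v\beta_v,\qquad \pi_v'=(1-\alpha_v)(1-\beta_v).
\]
Below, $n$ is large in terms of $\sigma$, and the constants in $O(\sigma)$ depend only on $\gamma$.

Each $v\in U$ forms $(\pi_v+o(1))n^2/4$ triangles with edges between $A$ and $B$. Each of the $e$ edges forms $(\frac12-O(\sigma))n$ triangles with the opposite part. Hence
\begin{equation}\label{eq-budget}
\sum_{v\in U}\pi_v+\frac{2e}n\le\gamma+O(\sigma).
\end{equation}
Give each $v\in U$ the neighborhood $B$, and correct the $e+m$ wrong pairs. The result is $K_{|A|+|U|,|B|}$. By Claim 4(ii), the change at $v$ decreases $\lambda$ by
\[
\tfrac12\big((\alpha_v+\beta_v)^2-1\big)+o(1)\le\pi_v+\tfrac12\pi_v^2-\tfrac12\pi_v'+o(1),
\]
where we used $\alpha_v+\beta_v=1+\pi_v-\pi_v'$. Each correction changes $\lambda$ by $\pm(2+O(\sigma))/n$. Together with (\ref{eq-budget}) and $\lambda(G)\ge\lambda(H_q)$, this gives
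\[
\frac{\gamma^2}2\le\frac12\sum_{v\in U}(\pi_v^2-\pi_v')-\frac mn-\frac{(|A|-|B|)^2}{4n}+O(\sigma).
\]
By (\ref{eq-budget}), some $u\in U$ therefore has $\pi_u=\gamma+O(\sigma)$. Moreover, $\sum_{v\ne u}\pi_v$, $\sum_v\pi'_v$, $e/n$, $m/n$ and $(|A|-|B|)^2/n$ are all $O(\sigma)$. Up to exchanging $A$ and $B$, the pair $(\alpha_u,\beta_u)$ is within $O(\sqrt\sigma)$ of $(\gamma,1)$.

If $\alpha_v\le\beta_v$, then $\alpha_v+1-\beta_v\le2(\pi_v+\pi_v')$, and symmetrically otherwise. So the vertices of $U\setminus\{u\}$ can be placed in $A$ or $B$ at a total cost of $O(\sigma n)$ wrong pairs. Letting $\sigma\to0$ slowly proves the claim.
\end{proof}

For the partition in Claim 8, put $a=|A|$, $b=|B|$, $i=d_A(u)$ and $l=d_B(u)$. We may assume $i\le l$, exchanging the parts if necessary when $\gamma=1$. Again let $e$ and $m$ count the wrong edges and wrong non-edges of $G-u$. In $H_q$, the corresponding values of $(a,b,i,l)$ are $(a_0,b_0,q,b_0)$, where $b_0=\lfloor n/2\rfloor$ and $a_0=n-1-b_0$. Set
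\[
\beta=b-b_0,\qquad j=a_0b_0-ab,\qquad h=i+l-q-b_0,\qquad E=1+|h|+j+e+m .
\]
Since $j$ equals $\beta^2$ or $\beta^2+\beta$, we have $\beta\le j$ and $|\beta|\le j+1$.

Let $G_1$ be obtained by correcting the $e+m$ wrong pairs. Then $G_1-u=K_{a,b}$, and $\lambda(G_1)=\lambda(H_q)+o(1)$ by Claim 4(ii). Eliminating all coordinates except $x_u$ from the eigenvalue equations of $G_1$ gives $(\lambda^2-i-l)(\lambda^2-ab)=2\lambda il+i^2b+l^2a$. Equivalently,
\[
\lambda^2=ab+\frac{(i+l)^2}{\lambda}+\frac{(i+l)(\lambda^2-ab)}{\lambda^2}-\frac{(\lambda-b)i^2+(\lambda-a)l^2}{\lambda^2}.
\]
Subtract the same identity for $H_q$. Up to $o(E)$, the four terms on the right contribute $-j$, $2(1+\gamma)h$, $0$ and $-(1-\gamma^2)\beta$. By Claim 4(i), $\lambda(G)^2-\lambda(G_1)^2=2e-2m+o(E)$. Hence
\begin{equation}\label{eq-end1}
0\le2(1+\gamma)h-(1-\gamma^2)\beta-j+2e-2m+o(E).
\end{equation}
Next, $t(G)\ge il-m+(\frac12-o(1))en$. As $i\le l\le b$, we have $il\ge(i+l-b)b=(q+h-\beta)(b_0+\beta)$. So $t(G)\le qb_0$ gives
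\begin{equation}\label{eq-end2}
h-(1-\gamma)\beta+e\le o(E).
\end{equation}

Inequalities (\ref{eq-end1}) and (\ref{eq-end2}) show that $|h|=O(1+j+e+m)$. Eliminating $h$ and using $\beta\le j$, we get
\[
\gamma^2j+2\gamma e+2m\le o(1+j+e+m).
\]
Thus $j=e=m=0$ and $\beta\in\{-1,0\}$. The two inequalities now give $-\frac12-o(1)\le h\le o(1)$, so $h=0$. Consequently,
\[
0\ge t(G)-qb_0=il-qb_0=(b_0-i)(b_0-l).
\]
Since $i\le l\le b\le b_0$, this forces $l=b=b_0$ and $i=q$. So $G=T_{n,2,q}$, a contradiction. Theorem \ref{thm-exact} is proved. \qed

\section{Concluding remarks}\label{sec-end}

We have not determined the minimum triangle density on the whole of $\frac34<\rho<1$, although Theorem \ref{thm-cubic} comes close. Use $K_k\vee T_{n-k,2}$ for $\rho\le0.9$ and the split graph $K_k\vee\overline{K_{n-k}}$ for $\rho\ge0.9$. Evaluating (\ref{eq-multi}) shows that the limit of $6t/n^3$ for these graphs exceeds $L(\rho)$ by less than $0.001$.

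The exact answer seems to need a third construction. At $\rho=0.9$ we have $L(\rho)=0.712$, while the two families above give approximately $0.71275$ and $0.71259$. The graph $\overline{K_a}\vee(K_b\cup\overline{K_{n-a-b}})$ with $a=0.34n$ and $b\approx0.65267n$ has the same limiting spectral radius and gives approximately $0.71253$. It is not complete multipartite.

\begin{problem}
For $\frac34<\rho<1$, is the minimum number of triangles in $n$-vertex graphs with $\lambda(G)\ge\rho n$ always attained asymptotically by some $K_k\vee T_{n-k,2}$ or some $\overline{K_a}\vee(K_b\cup\overline{K_{n-a-b}})$?
\end{problem}

Our proof of Theorem \ref{thm-exact} gives no explicit $n_0$, so it leaves Problem \ref{prob-LLP} open for small $n$. It is also natural to ask about larger cliques.

\begin{problem}
Let $r\ge3$, and let $\rho$ be slightly larger than $1-\frac1r$. Does some $K_k\vee T_{n-k,r}$ asymptotically minimize the number of copies of $K_{r+1}$ among $n$-vertex graphs with $\lambda(G)\ge\rho n$?
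\end{problem}

\end{document}
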